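# Global dynamics of inequality in a model with credit constraints and indivisible investment

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the convergence problem for the model of endogenous inequality of Matsuyama (2000), in which investment has a minimum scale and borrowing is limited by wealth. From every initial distribution with a finite positive mean, the economy converges to a steady state that is either egalitarian or divided into two classes. The result remains true for general concave production and saving functions, although aggregate wealth then depends on its distribution. Aggregate wealth changes direction at most once. As soon as it stops falling, the class of investors never shrinks again and the distribution of capital income improves in the Lorenz order at every date. Without concavity of saving the economy can cycle. We also give a temporary tax that leads from any initial state to equality, provided the egalitarian level of wealth exceeds the required down payment.

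**JEL classification** D31, E21, E44, O16

# 1 Introduction

The view that markets can sort otherwise identical people into classes goes back to classical political economy. Matsuyama (2000) gave it one of its best-known modern forms. In his model a project must be run at a minimum scale, and only part of its return can be pledged to creditors. Households that can afford the down payment borrow and invest. The others lend at a lower return. The interest rate, and with it the down payment, depends on the whole distribution of wealth.

Matsuyama determined the steady states. Depending on the parameters there is an egalitarian one, a continuum of two-class ones, or both. He illustrated the transition by examples. Whether an economy with an arbitrary initial distribution approaches any of these steady states has, to our knowledge, remained open. Until this is known, the absence of an egalitarian steady state does not imply that classes form, and the absence of two-class steady states does not imply that wealth trickles down to everyone.

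The difficulty is that the state is a distribution, and the individual law of motion jumps at a threshold that moves with this distribution. Nor can paths be ranked by their starting points: we show that a less equal start can lead to a more equal limit.

In this paper we use an idea of Borissov and Hashimzade (2021), who study an economy where envy grows with inequality. They compare successive dates on one path. In each period all wealth ratios move in the same direction, so the distribution moves in the Lorenz order. This shifts an aggregate variable in the direction that causes the same movement to recur.

In Matsuyama's economy the ratios do not all move together, because the two classes earn different returns. They do move together within each class, and each class receives a fixed share of capital income. We therefore apply the argument to capital income, and obtain the following loop. If aggregate wealth does not fall, no investor becomes a lender. If no investor becomes a lender, capital income becomes more equal. If aggregate wealth has not fallen and capital income has become more equal, aggregate wealth does not fall in the next period either.

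This proves convergence in Matsuyama's model, where production and saving are linear. It also covers the neoclassical version with concave production and saving, where wages, returns and accumulation all depend on the distribution. We place no restriction on the shape of the initial distribution, which may have atoms and an unbounded upper tail. Our results concern deterministic economies with a saving rule, and we do not give the limit in closed form.

# 2 Related Literature

The closest work is Matsuyama (2000). The credit market below and the steady states of the linear case are his. Matsuyama (2006) studies the steady states of a companion model with a labour market, and Matsuyama (2011) surveys the field. Our contribution is the global dynamics and its extension to concave production and saving.

Other models of credit constraints and distribution obtain their dynamic results under additional structure. Galor and Zeira (1993) take the interest rate as given. Banerjee and Newman (1993) study cases in which a few class sizes summarise the distribution, and in Ghatak and Jiang (2002) the wage takes two values. With idiosyncratic risk, Aghion and Bolton (1997) prove convergence when accumulation is fast enough, while Piketty (1997) obtains multiple stationary distributions. Mookherjee and Ray (2003) and Ray (2006) prove convergence with two occupations, where the state is a single number. Convergence cannot be taken for granted in this literature: Kikuchi and Stachurski (2009) find persistent fluctuations in a two-country version of Matsuyama (2004).

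The frictionless counterpart of our economy is that of Stiglitz (1969). Bourguignon (1981) studies it with convex saving, and Böhm and Kaas (2000) show that unequal saving rates can generate cycles. Our Example 2 uses the latter mechanism.

Our method follows Lemmas 1 and 2 of Borissov and Hashimzade (2021) and their monotonicity of class size, which builds on Borissov (2016). The two-stage policy in Section 5.2 is also modelled on theirs. The passage from ratios to Lorenz curves is classical (Fellman, 1976; Jakobsson, 1976), as is the comparison of generalised Lorenz curves (Shorrocks, 1983). We prove the versions that we need.

# 3 The Model

Time is discrete, $t=0,1,\dots$. There is a unit mass of dynasties, a competitive production sector and a government.

## 3.1 Firms

Firms use capital $K_t$ and one unit of labour to produce $Y_t=f(K_t)$. Factor prices are

$$R_t=f'(K_t),\qquad W_t=W(K_t):=f(K_t)-K_tf'(K_t).$$

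**Assumption 1.** On $(0,\infty)$ the function $f$ is concave and continuously differentiable, with $f'>0$ and $W>0$.

Concavity implies that $W$ is non-decreasing.

## 3.2 Government

The government taxes income, net of debt service, at rate $\tau_t\in[0,1)$ and returns the revenue in equal amounts. The tax affects neither the choice between investing and lending nor the borrowing limit. A household without wealth has disposable income

$$B_t:=(1-\tau_t)W_t+\tau_tY_t .$$

## 3.3 Households

Dynasties are indexed by $i\in(0,1]$, from richest to poorest. A *wealth profile* is a non-negative, non-increasing, left-continuous function $a$ on $(0,1]$ with a finite positive integral. Every wealth distribution with a finite positive mean has such a representation. All wealth is invested in equilibrium, so $K_t=\int_0^1a_t$.

Each household supplies one unit of labour, and either lends its wealth at the gross rate $r_t$ or runs a project. A project turns $k$ units of the good into $k$ units of capital if $k\ge1$, and yields nothing otherwise. Only a fraction $\lambda\in(0,1)$ of the return can be pledged, so a household with wealth $a$ faces the constraint

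$$r_t(k-a)\le\lambda R_tk .$$

Credit demand is infinite if $r_t\le\lambda R_t$, and nobody invests if $r_t>R_t$. Hence $\lambda R_t<r_t\le R_t$, and the constraint reads $k\le a/\theta_t$, where

$$\theta_t:=1-\lambda R_t/r_t\in(0,1-\lambda]$$

is the down payment per unit invested. A household can invest only if $a\ge\theta_t$.

Out of disposable income $y$, a household leaves $s(y)$ to the next generation and consumes the rest.

**Assumption 2.** The function $s$ is concave and strictly increasing on $[0,\infty)$, with $0<s(y)<y$ for $y>0$.

**Assumption 3.** We have $s(W(K))>K$ for all sufficiently small $K>0$, and $s(f(K))<K$ for all sufficiently large $K$.

The concave function $s\circ f$ then has a unique positive fixed point $K^*$. It lies above the diagonal to the left of $K^*$ and below it to the right.

Matsuyama's model is the case

$$f(K)=w+RK,\qquad s(y)=\beta y,\qquad \rho:=\beta R<1,\qquad\tau_t=0, \tag{1}$$

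in which $K^*=\beta w/(1-\rho)$. A Cobb–Douglas technology satisfies Assumptions 1 and 3 with every $s$ that satisfies Assumption 2.

# 4 Equilibria

If $r_t<R_t$, every household with wealth above $\theta_t$ invests as much as it can. Households with wealth exactly $\theta_t$ may be rationed, and we give the lower indices to those who obtain credit. If $r_t=R_t$, incomes do not depend on who invests. In that case we may suppose that the richest households invest, at full leverage.

**Definition 1.** *A temporary equilibrium for a profile $a$ with $K=\int_0^1a$ is a pair $\theta\in(0,1-\lambda]$, $m\in(0,1)$ such that*

*(i) $\int_0^ma=\theta K$;*

*(ii) $a(i)\ge\theta$ for $i\le m$;*

*(iii) if $\theta<1-\lambda$, then $a(i)\le\theta$ for $i>m$.*

Dynasties $i\le m$ are investors and the rest are lenders. Condition (i) clears the credit market.

An investor's capital income is $(1-\lambda)R_ta/\theta_t$, and a lender's is $r_ta=\lambda R_ta/(1-\theta_t)$. Relative to the mean $R_tK_t$, capital income is therefore

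$$x_t(i)=\begin{cases}(1-\lambda)\,a_t(i)\Big/\int_0^{m_t}a_t, & i\le m_t,\\[4pt] \lambda\,a_t(i)\Big/\int_{m_t}^1a_t, & i>m_t.\end{cases} \tag{2}$$

Since $\theta_t\le1-\lambda$, the function $x_t$ is non-increasing. Let $X_t(\mu):=\int_0^\mu x_t$ be the share of capital income that goes to the richest fraction $\mu$. Then

$$X_t(m_t)=1-\lambda,\qquad X_t(1)=1,\qquad m_t\le1-\lambda .$$

Income and next period's wealth are

$$y_t(i)=B_t+(Y_t-B_t)x_t(i),\qquad a_{t+1}(i)=s(y_t(i)). \tag{3}$$

## 4.1 Existence and uniqueness

Write $S(\mu):=K^{-1}\int_0^\mu a$ for the wealth share of the richest fraction $\mu$.

**Proposition 1.** *Every profile has a unique temporary equilibrium. The number $m$ is the largest $\mu\in(0,1]$ such that*

$$S(\mu)\le1-\lambda\quad\text{and}\quad S(\mu)\le a(\mu), \tag{4}$$

*and $\theta=S(m)$.*

All proofs are collected in the Appendix.

**Definition 2.** *Given $a_0$ and the tax rates, an equilibrium path is a sequence $(a_t,\theta_t,m_t)_{t\ge0}$ in which $(\theta_t,m_t)$ is a temporary equilibrium for $a_t$, and (2) and (3) hold.*

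The function $a_{t+1}$ in (3) is again a profile, and it is strictly positive. Proposition 1 thus gives the following.

**Theorem 1.** *Exactly one equilibrium path starts from each initial profile.*

## 4.2 Steady state

Until Section 5.2 the tax rate is a constant $\tau\in[0,1)$. Then $B_t=B(K_t)$, where $B:=(1-\tau)W+\tau f$ is non-decreasing.

**Definition 3.** *A steady state is a profile whose equilibrium path is constant. It is egalitarian if it takes one value and polarised if it takes two.*

**Proposition 2.** *An egalitarian steady state exists if and only if $K^*\ge1-\lambda$. It is given by $a\equiv K^*$ and $m=\theta=1-\lambda$.*

For $K>0$ and $0<m\le1-\lambda$, write $B=B(K)$ and $Y=f(K)$, and put

$$a^R=s\Big(B+(Y-B)\frac{1-\lambda}{m}\Big),\qquad a^P=s\Big(B+(Y-B)\frac{\lambda}{1-m}\Big). \tag{5}$$

**Proposition 3.** *The remaining steady states are exactly the profiles equal to $a^R$ on $(0,m]$ and to $a^P$ on $(m,1]$, where $m<1-\lambda$ and*

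$$K=ma^R+(1-m)a^P,\qquad m\le K,\qquad a^P\le ma^R/K. \tag{6}$$

*They are polarised and have $\theta<1-\lambda$ and $K\le K^*$. The last inequality is strict if $s$ is strictly concave.*

## 4.3 Equilibrium Dynamics of Wealth Distribution

Fix any equilibrium path. Let $T$ be the first date with $K_{T+1}\ge K_T$, and set $T=\infty$ if there is none.

**Theorem 2.** *1) For every $t$,*

$$m_{t+1}\ge m_t-\max\{K_t-K_{t+1},0\}. \tag{7}$$

*2) For every $t\ge T$ and every $\mu\in[0,1]$,*

$$K_{t+1}\ge K_t,\qquad m_{t+1}\ge m_t,\qquad X_{t+1}(\mu)\le X_t(\mu),\qquad \int_\mu^1y_{t+1}\ge\int_\mu^1y_t .$$

Thus aggregate wealth falls strictly until date $T$ and never falls afterwards. From that date, capital income becomes more equal in the Lorenz order, and the total income of every bottom group is non-decreasing.

**Theorem 3.** *Every equilibrium path converges to a steady state $a^*$, in the sense that*

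$$\lim_{t\to\infty}\int_0^1|a_t-a^*|=0 .$$

*The sequences $K_t$, $m_t$ and $r_t$ converge to their values in that steady state. The limit is egalitarian if $\lim m_t=1-\lambda$, and polarised otherwise.*

**Remark 1.** Conditions (6) allow $a^P=\theta$. In such a steady state the lenders have exactly the down payment but are rationed. Theorem 3 counts these boundary cases as steady states.

# 5 Discussion

## 5.1 Path dependence

Theorem 3 turns a classification of steady states into a classification of paths. Let $\bar m$ be the supremum of $m$ over the polarised steady states, with $\bar m=0$ if there are none.

**Corollary 1.** *1) If $K^*<1-\lambda$, every path converges to a polarised steady state, including paths that start from perfect equality.*

*2) If there is no polarised steady state, every path converges to the egalitarian one.*

*3) If $K_{t+1}\ge K_t$ and $m_t>\bar m$ at some date, the path converges to the egalitarian steady state.*

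In Matsuyama's case (1) we have $K_{t+1}=\beta w+\rho K_t$, so $T=0$ whenever $K_0\le K^*$. A polarised steady state has $K=K^*$ and

$$\theta=\sigma(m):=(1-\rho)m+\rho(1-\lambda),$$

and (6) reduces to

$$m\le K^*\le\frac{\sigma(m)(1-m)}{1-\sigma(m)},\qquad 0<m<1-\lambda. \tag{8}$$

The upper bound tends to $1-\lambda$ as $m\to1-\lambda$. Hence $\bar m<1-\lambda$ when $K^*>1-\lambda$. If in addition $K_0\le K^*$, the criterion in part 3 is exact: the economy reaches equality in the limit if and only if $m_t>\bar m$ at some date.

In Borissov and Hashimzade (2021) an index of initial inequality decides the outcome. No index consistent with the Lorenz order can play that role here.

**Example 1.** In (1) take $w=R=1$, $\beta=1/2$ and $\lambda=1/8$, so that $K^*=1$. Condition (8) becomes $8m^2-9m+2\le0$, which gives $\bar m=(9+\sqrt{17})/16$. One polarised steady state has $m=3/4$, $a^R=13/12$ and $a^P=3/4$.

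Starting from it, transfer $1/8$ per head from one half of the lenders to the other half. Their wealth becomes $5/8$ and $7/8$, so inequality rises. By (4), $\theta_0=7/8$ and $m_0=23/28>\bar m$. The new economy therefore converges to equality, while the original one stays polarised.

The next example shows that concavity of saving cannot be dropped from Theorem 3.

**Example 2.** Take $\lambda=1/10$ and $\tau=0$. Let $f(K)=1+5K$ for $K\le1$ and $f(K)=6+K$ for $K\ge2$, joined in a concave and continuously differentiable way. Let $s$ be piecewise linear through the points

$$(0,0),\quad(14/9,\,1/3),\quad(56/9,\,4/9),\quad(24,\,6),\quad(46,\,17),$$

with slope $1/2$ thereafter. All our assumptions hold except concavity of $s$. The following two states, each with $m=1/10$, satisfy Definition 1 and map into each other.

| Investors' wealth | Lenders' wealth | $K$ | $\theta$ | Investors' income | Lenders' income |
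|---|---|---|---|---|---|
| $6$ | $4/9$ | $1$ | $0.6$ | $46$ | $14/9$ |
| $17$ | $1/3$ | $2$ | $0.85$ | $24$ | $56/9$ |

## 5.2 The role of fiscal policy

When $K^*<1-\lambda$, Corollary 1 applies from the date at which any temporary tax ends. The economy then polarises, however much has been redistributed. When $K^*>1-\lambda$, a temporary tax is enough, and its rate and duration can be stated in advance.

**Proposition 4.** *Suppose that $K^*>1-\lambda$. Choose $\tau<1$ such that*

$$\gamma:=\frac{s(\tau f(1-\lambda))}{1-\lambda}>1,$$

*and let $n\ge0$ be the smallest integer with $\gamma^nK_0\ge1-\lambda$. If the tax is levied at rate $\tau$ at dates $0,\dots,n$ and then abolished, we have $r_t=R_t$ for all $t>n$, and the economy converges to the egalitarian steady state.*

The government needs to know only $K_0$, not the distribution of wealth. By Proposition 3, no steady state has higher output than the one reached.

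# 6 Conclusion

We have shown that Matsuyama's economy converges from every initial distribution, and that the same holds with concave production and saving. The reason is that growth, entry into the investing class and a more equal distribution of capital income sustain one another. A path either enters this regime and stays in it, or has falling aggregate wealth throughout. In both cases it settles into at most two classes.

The proof uses the fact that dynasties keep their rank and face a single threshold. It does not cover idiosyncratic risk, several project sizes or forward-looking saving. Whether convergence survives in those settings remains open.

# Appendix

**Proof of Proposition 1.** The function $S$ is continuous and non-decreasing, with $S(0)=0$ and $S(1)=1$. The function $a$ is non-increasing, left-continuous and positive near $0$. Hence the solutions of (4) form an interval $(0,m]$ with $0<m<1$.

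Put $\theta=S(m)>0$. Conditions (i) and (ii) hold. If $\theta<1-\lambda$, then $a(\mu)<S(\mu)$ for $\mu$ slightly above $m$. Letting $\mu\downarrow m$ gives (iii).

Let $(\theta',m')$ be any temporary equilibrium. Then $m'$ satisfies (4), so $m'\le m$. Suppose that $m'<m$. Since $a\ge\theta>0$ on $(0,m]$, we have $\theta'=S(m')<\theta\le1-\lambda$. Condition (iii) then gives $a(m)\le\theta'<\theta$, a contradiction. □

The next lemma passes from ratios to Lorenz curves. For an interval $I=(p,q]$ and a function $u\ge0$ with $0<\int_Iu<\infty$, write

$$u^I(\mu):=\int_p^\mu u\Big/\int_Iu,\qquad E^I(\mu):=\frac{\mu-p}{q-p},\qquad\mu\in I .$$

If $u$ is non-increasing, then $u^I\ge E^I$.

**Lemma 1.** *Let $u$ be non-increasing on $I$. Let $\varphi$ be concave and non-decreasing on $[0,\infty)$, with $\varphi(0)>0$. Put $v=\varphi(u)$ and $\eta=\varphi(0)|I|/\int_Iv\in(0,1]$. Then*

$$E^I\le v^I\le\eta E^I+(1-\eta)u^I\le u^I .$$

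**Proof.** Let $\psi=\varphi-\varphi(0)$. This function is concave and vanishes at $0$. For $i<j$ we therefore have the ratio inequality

$$\psi(u(i))\,u(j)\le u(i)\,\psi(u(j)).$$

Integrating over $i\in(p,\mu]$ and $j\in(\mu,q]$ and rearranging gives

$$\int_p^\mu\psi(u)\le u^I(\mu)\int_I\psi(u).$$

Add $\varphi(0)(\mu-p)$ to both sides and divide by $\int_Iv$. This is the middle inequality. The outer ones hold because $v$ and $u$ are non-increasing. □

By (3), $a_{t+1}=\varphi_t(x_t)$, where

$$\varphi_t(x):=s\big(B_t+(Y_t-B_t)x\big)$$

is concave and strictly increasing, with $\varphi_t(0)>0$. Lemma 1 thus gives

$$a_{t+1}^I\le x_t^I\qquad\text{whenever }\int_Ix_t>0. \tag{9}$$

For $t\ge1$ define $N_t(\mu):=\int_0^\mu a_t\big/a_t(\mu)$. The second condition in (4) is equivalent to $N_t(\mu)\le K_t$. We write $S_t$ for the function $S$ of the profile $a_t$.

**Claim 1.** *For every $t$ we have $S_{t+1}(m_t)\le1-\lambda$ and*

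$$N_{t+1}(m_t)\le\omega_tm_t+(1-\omega_t)K_t\le K_t, \tag{10}$$

*where $\omega_t:=\varphi_t(0)\big/\varphi_t\big((1-\lambda)/K_t\big)\in(0,1)$. Moreover, (7) holds.*

**Proof.** Applying (9) on $(0,1]$ gives $S_{t+1}(m_t)\le X_t(m_t)=1-\lambda$.

Put $\underline x=(1-\lambda)/K_t$. By (2) and conditions (i) and (ii), $x_t\ge\underline x$ on $(0,m_t]$ and $\int_0^{m_t}x_t/\underline x=K_t$. In particular $m_t\le K_t$. For $x\ge\underline x$, concavity gives

$$\varphi_t(x)\le\varphi_t(0)+\frac{x}{\underline x}\big(\varphi_t(\underline x)-\varphi_t(0)\big).$$

Set $x=x_t(i)$, integrate over $(0,m_t]$ and use $a_{t+1}(m_t)\ge\varphi_t(\underline x)$. This gives (10).

For $0<\mu\le m_t$, monotonicity of $a_{t+1}$ yields

$$N_{t+1}(\mu)\le\frac{\int_0^\mu a_{t+1}}{a_{t+1}(m_t)}\le N_{t+1}(m_t)-(m_t-\mu)\le K_t-(m_t-\mu).$$

Take $\mu=m_t-\max\{K_t-K_{t+1},0\}$. If $\mu\le0$, then (7) is trivial. Otherwise $\mu$ satisfies both conditions in (4) at date $t+1$, so $m_{t+1}\ge\mu$. □

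**Claim 2.** *If $m_{t+1}\ge m_t$, then $X_{t+1}\le X_t$.*

**Proof.** For $\mu\le m_t$, use (2) and then (9) on $(0,m_t]$:

$$X_{t+1}(\mu)=(1-\lambda)\frac{\int_0^\mu a_{t+1}}{\int_0^{m_{t+1}}a_{t+1}}\le(1-\lambda)\frac{\int_0^\mu a_{t+1}}{\int_0^{m_t}a_{t+1}}\le(1-\lambda)\frac{\int_0^\mu x_t}{\int_0^{m_t}x_t}=X_t(\mu).$$

For $m_t\le\mu\le m_{t+1}$ we have $X_{t+1}(\mu)\le1-\lambda\le X_t(\mu)$.

For $\mu>m_{t+1}$, use (2) and then (9) on $(m_t,1]$:

$$1-X_{t+1}(\mu)=\lambda\frac{\int_\mu^1a_{t+1}}{\int_{m_{t+1}}^1a_{t+1}}\ge\lambda\frac{\int_\mu^1a_{t+1}}{\int_{m_t}^1a_{t+1}}\ge\lambda\frac{\int_\mu^1x_t}{\int_{m_t}^1x_t}=1-X_t(\mu).\qquad\square$$

**Claim 3.** *If $K_{t+1}\ge K_t$ and $X_{t+1}\le X_t$, then $\int_\mu^1y_{t+1}\ge\int_\mu^1y_t$ for every $\mu$, and $K_{t+2}\ge K_{t+1}$.*

**Proof.** By (3),

$$\int_\mu^1y_t=\big(X_t(\mu)-\mu\big)B(K_t)+\big(1-X_t(\mu)\big)f(K_t).$$

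Both coefficients are non-negative, and both $B$ and $f$ are non-decreasing. So the right-hand side is non-decreasing in $K_t$ for a given value of $X_t(\mu)$. It is non-increasing in $X_t(\mu)$ because $f\ge B$. This proves the first assertion.

Let $g(i)$ be the right derivative of $s$ at $y_{t+1}(i)$. The function $g$ is non-negative and non-decreasing, and it is bounded because $y_{t+1}\ge B_{t+1}>0$. Concavity of $s$ and Fubini's theorem give

$$K_{t+2}-K_{t+1}\ge\int_0^1g\,(y_{t+1}-y_t)=\int_0^\infty\Big(\int_{\{g>c\}}(y_{t+1}-y_t)\Big)dc .$$

Each set $\{g>c\}$ is empty or an interval with right endpoint $1$. Hence each inner integral is non-negative by the first assertion. □

**Proof of Theorem 2.** Part 1 is contained in Claim 1. Suppose that $K_{t+1}\ge K_t$. Then (7) gives $m_{t+1}\ge m_t$, and Claim 2 gives $X_{t+1}\le X_t$. Claim 3 gives the inequality for incomes and $K_{t+2}\ge K_{t+1}$. Part 2 follows by induction from $t=T$. □

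**Proof of Theorem 3.** *1) Aggregate wealth converges.* Since $y_t\ge W_t$, and by Jensen's inequality,

$$s(W(K_t))\le K_{t+1}\le s(f(K_t)).$$

Choose $\kappa\in(0,K_0]$ with $s(W(\kappa))>\kappa$. By induction, $\kappa\le K_t\le\max\{K_0,K^*\}$. By Theorem 2 the sequence $K_t$ is eventually monotone, so it has a limit $K\in(0,\infty)$. The same theorem shows that

$$\sum_t\max\{K_t-K_{t+1},0\}\le K_0 .$$

*2) The size of the investing class has a positive limit.* By (7), the sequence

$$m_t+\sum_{j<t}\max\{K_j-K_{j+1},0\}$$

is non-decreasing. It is also bounded, so $m_t$ has a limit $m\in[0,1-\lambda]$.

Suppose that $m=0$. By continuity, $\omega_t$ tends to some $\omega>0$, so the middle term of (10) tends to $(1-\omega)K<K$. Hence $N_{t+1}(m_t)\le K_{t+1}$ for all large $t$. Together with $S_{t+1}(m_t)\le1-\lambda$, this gives $m_{t+1}\ge m_t>0$ for all large $t$, which contradicts $m=0$.

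*3) Each class becomes homogeneous.* Fix $0<\varepsilon<\min\{m,1-m\}$, and let $I$ be either $I_1=(0,m-\varepsilon]$ or $I_2=(m+\varepsilon,1]$. For large $t$ we have $|m_t-m|<\varepsilon$, so $I$ lies within one class and $x_t^I=a_t^I$. Lemma 1 then gives

$$0\le x_{t+1}^I-E^I\le(1-\eta_t)\,(x_t^I-E^I),\qquad \eta_t\ge\frac{s(W(\kappa))\,|I|}{\max\{K_0,K^*\}}>0 .$$

Thus $\sup_I(x_t^I-E^I)\to0$. Let $\bar x_t$ be the average of $x_t$ on $I$. Since $x_t$ is non-increasing,

$$\int_I|x_t-\bar x_t|=2\Big(\int_Ix_t\Big)\sup_I\,(x_t^I-E^I)\to0 .$$

Monotonicity also gives $x_t(i)\le1/i$. The integral of $x_t$ over $(m-\varepsilon,m+\varepsilon]$ is therefore at most $e:=2\varepsilon/(m-\varepsilon)$. As $X_t(m_t)=1-\lambda$, for large $t$ we have

$$1-\lambda-e\le\int_{I_1}x_t\le1-\lambda,\qquad\lambda-e\le\int_{I_2}x_t\le\lambda .$$

Letting $t\to\infty$ and then $\varepsilon\to0$ shows that $x_t\to x^*$ in $L^1$. Here $x^*$ equals $(1-\lambda)/m$ on $(0,m]$ and $\lambda/(1-m)$ on $(m,1]$.

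*4) The limit is a steady state.* The function $s$ is Lipschitz on $[W(\kappa),\infty)$. By (3), $a_t$ converges in $L^1$ to the profile $a^*$ that equals $a^R$ on $(0,m]$ and $a^P$ on $(m,1]$, with $a^R$ and $a^P$ given by (5). Because the profiles are monotone, they also converge at every $i\in(0,1)$ other than $m$. Moreover,

$$K=\int_0^1a^*,\qquad \theta_t=S_t(m_t)\to\theta:=ma^R/K\in(0,1-\lambda].$$

Conditions (i) and (ii) of Definition 1 pass to the limit. If $\theta<1-\lambda$, then $\theta_t<1-\lambda$ for large $t$, so (iii) passes to the limit as well. Hence $(\theta,m)$ is the temporary equilibrium for $a^*$. Formula (2) applied to $a^*$ gives $x^*$, and (3) then returns $a^*$. So $a^*$ is a steady state.

Finally, $r_t=\lambda R_t/(1-\theta_t)$ converges, and $a^R=a^P$ if and only if $m=1-\lambda$. □

**Proof of Propositions 2 and 3.** For a constant profile $a\equiv K$, Proposition 1 gives $m=\theta=\min\{K,1-\lambda\}$. If $K<1-\lambda$, then (2) is not constant, and neither is the next profile. If $K\ge1-\lambda$, the next profile is the constant $s(f(K))$. This proves Proposition 2.

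Applying the proof of Theorem 3 to a constant path shows that any other steady state has the form (5), with $m<1-\lambda$ and $K=ma^R+(1-m)a^P$. For any profile of this form, Lemma 1 gives

$$\theta:=ma^R/K\le\eta m+(1-\eta)(1-\lambda)<1-\lambda .$$

Conditions (ii) and (iii) for $(\theta,m)$ then become $m\le K$ and $a^P\le\theta$. So (6) is necessary and sufficient.

Jensen's inequality gives $K\le s(f(K))$, and hence $K\le K^*$. Both inequalities are strict if $s$ is strictly concave. □

**Proof of Corollary 1.** Parts 1 and 2 follow from Theorem 3 and Propositions 2 and 3. In part 3, Theorem 2 gives $\lim_jm_j\ge m_t>\bar m$, so the limit is not polarised. □

**Proof of Proposition 4.** A suitable $\tau$ exists because $s(f(1-\lambda))>1-\lambda$. The function $K\mapsto s(\tau f(K))$ is positive, increasing and concave. While the tax is in force we therefore have, for every $i$,

$$a_{t+1}(i)\ge s(\tau f(K_t))\ge\gamma\min\{K_t,1-\lambda\}.$$

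Hence $K_n\ge1-\lambda$, and $a_{n+1}(i)\ge1-\lambda$ for every $i$.

Now suppose that there is no tax at date $t$ and that $a_t\ge1-\lambda$ everywhere. Condition (iii) forces $\theta_t=1-\lambda$, that is, $r_t=R_t$. A concave function lies below its tangents, so

$$y_t(i)\ge W_t+R_t(1-\lambda)\ge f(1-\lambda).$$

Thus $a_{t+1}\ge s(f(1-\lambda))>1-\lambda$ everywhere. By induction, $\theta_t=1-\lambda$ for all $t>n$.

By Theorem 3 the path converges to a steady state with $\theta=1-\lambda$. By Proposition 3 this steady state is egalitarian. □

# References

Aghion, P., Bolton, P. (1997) A theory of trickle-down growth and development. *Review of Economic Studies*, 64, 151–172.

Banerjee, A. V., Newman, A. F. (1993) Occupational choice and the process of development. *Journal of Political Economy*, 101, 274–298.

Böhm, V., Kaas, L. (2000) Differential savings, factor shares, and endogenous growth cycles. *Journal of Economic Dynamics and Control*, 24, 965–980.

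Borissov, K. (2016) The rich and the poor in a simple model of growth and distribution. *Macroeconomic Dynamics*, 20, 1934–1952.

Borissov, K., Hashimzade, N. (2021) Fiscal policy and inequality in a model with endogenous positional concerns. arXiv preprint, July 2021.

Bourguignon, F. (1981) Pareto superiority of unegalitarian equilibria in Stiglitz' model of wealth distribution with convex saving function. *Econometrica*, 49, 1469–1475.

Fellman, J. (1976) The effect of transformations on Lorenz curves. *Econometrica*, 44, 823–824.

Galor, O., Zeira, J. (1993) Income distribution and macroeconomics. *Review of Economic Studies*, 60, 35–52.

Ghatak, M., Jiang, N. N.-H. (2002) A simple model of inequality, occupational choice, and development. *Journal of Development Economics*, 69, 205–226.

Jakobsson, U. (1976) On the measurement of the degree of progression. *Journal of Public Economics*, 5, 161–168.

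Kikuchi, T., Stachurski, J. (2009) Endogenous inequality and fluctuations in a two-country model. *Journal of Economic Theory*, 144, 1560–1571.

Matsuyama, K. (2000) Endogenous inequality. *Review of Economic Studies*, 67, 743–759.

Matsuyama, K. (2004) Financial market globalization, symmetry-breaking, and endogenous inequality of nations. *Econometrica*, 72, 853–884.

Matsuyama, K. (2006) Emergent class structure. *International Economic Review*, 47, 327–360.

Matsuyama, K. (2011) Imperfect credit markets, household wealth distribution, and development. *Annual Review of Economics*, 3, 339–362.

Mookherjee, D., Ray, D. (2003) Persistent inequality. *Review of Economic Studies*, 70, 369–393.

Piketty, T. (1997) The dynamics of the wealth distribution and the interest rate with credit rationing. *Review of Economic Studies*, 64, 173–189.

Ray, D. (2006) On the dynamics of inequality. *Economic Theory*, 29, 291–306.

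Shorrocks, A. F. (1983) Ranking income distributions. *Economica*, 50, 3–17.

Stiglitz, J. E. (1969) Distribution of income and wealth among individuals. *Econometrica*, 37, 382–397.
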